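# Breaking the Phase-Tracking Limit of Asynchronous Quantum Key Distribution with Undisclosed Cover Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asynchronous measurement-device-independent quantum key distribution surpasses the repeaterless bound with unlocked lasers, provided that the relative phase of two matched time bins is stable or can be estimated from disclosed data. We present a protocol that works when neither holds. It uses the same transmitters and relay, and adds cover pulses whose random phases stay secret. Suppose the laser frequency offset takes one of $K$ resolvable values in each time window, and pulses at peak intensity give $n$ detections per window. Matching alone requires $n$ of order $K$. We prove that, in a symmetric link, any phase estimate from disclosed data requires $n\gtrsim2.26\log_2K$. The new protocol keeps the square-root key rate once $n$ exceeds $(\log_2K)/\chi$, where $\chi\to1$ for weak pulses. We also prove that no coherent-state protocol with this relay does so below $n=\log_2K$. The advantage over tracking holds at every intensity and grows without bound with the asymmetry of the link. Security holds against coherent attacks. The rates are asymptotic, and the block sizes required by our proof are not practical.

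## I. Introduction

Measurement-device-independent quantum key distribution (MDIQKD) [1] places all detectors at an untrusted relay. In its original form it obeys the repeaterless bound $-\log_2(1-\eta)$ [2], where $\eta$ is the transmittance between the users. Twin-field QKD [3] reaches a rate of order $\sqrt\eta$, at the price of a phase reference shared between distant lasers.

Xie *et al.* [4] and Zeng *et al.* [5] obtained the same scaling without that reference by matching two clicks after detection. Their asynchronous, or mode-pairing, protocols still need to know how the phase changes between the two clicks. In Ref. [4], a frequency offset of 100 kHz restricts the matching interval to about 1 μs. Later work has met this requirement in two ways. One is to stabilize the lasers [6,7]. The other is to estimate the offset from detection data and compensate for it in postprocessing, using reference light [8–11] or the quantum signals themselves [12]. To our knowledge, the second approach has the weakest stability requirement so far.

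In this work we show that estimating the phase is unnecessary, and that it is not the best use of the available photons. A security proof only needs the phase to be recoverable in principle, by a joint measurement on the systems that purify the sources. In a symmetric link, such a measurement can extract up to one bit per click, whereas a click with disclosed settings gives at most 0.443 bit. We build a protocol on this gap and prove its security (Theorem 1). We then derive its rate for an unknown frequency offset and for general drift (Theorems 2 and 3). Finally, we bound what tracking can achieve (Theorem 4) and what any protocol can achieve (Theorem 5). For weak pulses, our threshold meets the last bound.

Several ingredients are known. The key bits are those of mode pairing [4,5], and the proof uses complementarity [13]. Measuring a private "shield" system to predict phase errors comes from the theory of private states [14,15], in particular from Renes and Smith [16]. The tests combine decoy states [17] with operator expansions like those of Refs. [18,19]. The converse uses the equivalence between an unknown phase and a measurement of the conjugate quantity [20]. Our contribution is a shield, made of laser pulses, that tracks the channel phase, together with the resulting thresholds.

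## II. Asynchronous MDIQKD with cover pulses

We first explain the idea and then give the protocol. Logarithms are binary, $h$ is the binary entropy, and $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$.

### A. Protocol topology

Time bins are grouped into windows of $L$ bins. Alice and Bob send coherent pulses with mean photon numbers at most $\mu_a$ and $\mu_b$. The arms have transmittances $\eta_a$ and $\eta_b$, including detector efficiency. The relay, Charlie, has a fixed balanced beam splitter and two detectors. Define
$$
n=L(\eta_a\mu_a+\eta_b\mu_b),\qquad \xi=\frac{\eta_b\mu_b}{\eta_a\mu_a+\eta_b\mu_b}\le\frac12,\qquad q=e^{-\mu_a-\mu_b}.
$$
In bin $j$, Bob's pulse acquires an unknown phase $\varphi_j$ relative to Alice's. We call $\Phi=(\varphi_1,\dots,\varphi_L)$ the trajectory.

Consider a click in a bin where both users send at peak intensity with random phases. If they disclose these phases, they obtain a sample $\Delta$ with density $[1+V\cos(\Delta-\varphi_j)]/2\pi$, where $V=2\sqrt{\xi(1-\xi)}$. The sample carries
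$$
I_c=\frac{2\xi+\ln(1-\xi)}{\ln2}\tag{1}
$$
bits about a uniformly distributed $\varphi_j$.

If the phases stay secret, we may instead regard the pulses as entangled with a private register. With probability $q$, the click leaves this register in the qubit state
$$
|\varphi_j\rangle_\xi=\sqrt{1-\xi}\,|a\rangle+\sqrt\xi\,e^{i\varphi_j}|b\rangle ,
$$
where $a$ and $b$ label the sender of the detected photon. Otherwise the register holds the classical sample. Its Holevo information about $\varphi_j$ is
$$
\chi=q\,h(\xi)+(1-q)I_c>I_c.\tag{2}
$$

A *virtual tracker* is a joint measurement on these registers that outputs a guess $\hat\Phi$. It is never performed. It serves only to define phase errors, whose number can be estimated from ordinary test pulses in other windows.

The mechanism can also be seen from Eve's side. An unknown frequency offset lets her measure the sum of the arrival times of Bob's photons without being noticed. For an isolated pair of clicks, this sum reveals the key bit. When $m$ further clicks have hidden senders, their $2^m$ possible assignments randomize the sum.

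### B. Protocol description

*1. Preparation.* The users run $W$ windows. Each bin is publicly and independently designated a *cover* bin with probability $r$, and a *signal* bin otherwise. In each bin, each user privately chooses test mode with probability $p_t$, and normal mode otherwise. Alice sends a coherent pulse with a fresh uniform phase and the following intensity:

- in normal mode in a cover bin, $\mu_a$;
- in normal mode in a signal bin, $\mu_a$ with probability $p\in(0,1)$ and $0$ otherwise;
- in test mode, a uniform choice from $\{0,\kappa\mu_a,\mu_a\}$, where $0<\kappa<1$.

Bob does the same with $\mu_b$.

*2. Measurement.* Charlie announces the bins in which exactly one detector clicked, and names the detector.

*3. Sifting.* Windows with no clicks, or with more than $n_{\max}$, are dropped. The users announce their modes in the clicked bins. A window is a *key window* if all these modes are normal, and a *test window* if all are test. Other windows are dropped.

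The signal clicks of a window are paired publicly at random, whatever their separation. In a key window, each user announces for each pair whether exactly one of the two intensities was nonzero. The pair is kept if both answer yes. Alice's bit is 0 if her pulse was in the earlier bin, and Bob's is 0 if his was in the later bin. The phases of normal pulses are never disclosed.

*4. Parameter estimation.* In test windows, the users disclose the intensities and phases of the clicked bins. Let $c$ denote a window's announced clicks and their pairing, and $|c|$ the number of clicks. Given a virtual tracker and a tolerance $\varepsilon_d$, Appendix A constructs $\kappa$ and two bounded functions $F_c,G_c$ of the disclosed settings. With $\omega_c=[(1-p_t)/p_t]^{2|c|}$, the users compute
$$
s_{\rm est}=\sum_{\text{test windows}}\omega_cF_c,\qquad e_{\rm est}=\sum_{\text{test windows}}\omega_cG_c .
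$$
Let $\Gamma=n_{\max}+\sup\{|\omega_cF_c|,|\omega_cG_c|\}$ and $\delta_W=W\varepsilon_d+\Gamma\sqrt{2W\ln(1/\varepsilon)}$. The users abort unless $s_{\rm est}-\delta_W\ge s_0$ and $e_{\rm est}+\delta_W\le e_0$, for preset values with $e_0\le s_0/2$.

*5. Postprocessing.* Alice sends $\lambda_{\rm EC}$ bits for error correction and a verification hash. Two-universal hashing then produces a key of length
$$
\ell=\left\lfloor s_0\Big[1-h\Big(\frac{e_0}{s_0}\Big)\Big]-\lambda_{\rm EC}-\log\frac2{\varepsilon_{\rm cor}}-2\log\frac1{2\varepsilon_{\rm PA}}\right\rfloor .\tag{3}
$$

**Theorem 1.** *For every virtual tracker, the protocol is $\varepsilon_{\rm cor}$-correct and $(2\sqrt{2\varepsilon}+\varepsilon_{\rm PA})$-secret against coherent attacks.*

The theorem assumes nothing about the channel or the relay. A wrong noise model can lower the rate but cannot compromise the key.

## III. Experimental discussion

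To evaluate the rate, we take a lossy channel without dark counts or mode mismatch, and trajectories drawn independently for each window. Let $R$ be the asymptotic number of secret bits per bin. Our benchmark is the high-loss rate of mode pairing on a perfectly stable channel,
$$
R_0=\frac nL\,p(1-p)^2\,\xi(1-\xi)\,q .\tag{4}
$$
For $\eta_a=\eta_b=\sqrt\eta$, $\mu_a=\mu_b=\mu$ and $p=1/3$, it equals $\frac2{27}\mu e^{-2\mu}\sqrt\eta$. Any fixed fraction of $R_0$ therefore exceeds the repeaterless bound at high loss.

### A. Removing frequency calibration and frequency estimation

Suppose the offset is constant during a window of duration $T_w$, but unknown within a band of width $B$. We assume pulses much shorter than $1/B$. With $K=BT_w\le L$, the trajectory is
$$
\varphi_j=\varphi_0+2\pi fj/L,\tag{5}
$$
where $\varphi_0$ is uniform and $f$ is independent and uniform on $[-K/2,K/2]$.

Without compensation, a pair at separation $\tau$ has visibility $V_\tau=\operatorname{sinc}(K\tau/L)$. It yields at most $1-h[(1-V_\tau)/2]\le V_\tau^2$ bits. A window contains on average at most $n^2/L$ click pairs at each separation, and $\sum_{\tau\ge1}V_\tau^2\le L/2K$. Matching alone thus gives at most $n^2/2K$ bits per window. Since $LR_0$ is of order $n$, it needs $n$ of order $K$ to keep its rate.

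Cover pulses reduce this requirement exponentially.

**Theorem 2.** *Fix $\mu_a,\mu_b,\xi,p$ and $\theta\in(0,1)$. In model (5), let $K\to\infty$ with $L\ge K$ and $n\chi=\theta^{-1}\log K$. The protocol parameters can be chosen so that*
$$
R\ge(1-\theta-o(1))\,R_0 .
$$

A fraction of the bins just above $\theta$ serves as cover. The remaining bins produce key as if the channel were stable.

### B. Removing the assumption of a constant frequency

A similar statement holds for any drift that admits a short description.

**Theorem 3.** *Fix $\mu_a,\mu_b,\xi,p$ and $\gamma\in(0,1]$, and let each $\varphi_j$ be uniformly distributed. Suppose there are $2^H$ reference trajectories such that every possible trajectory stays within $\gamma$ of one of them. If $n\to\infty$, $n^2/L\to0$ and*
$$
\limsup H/n<\chi-h(\gamma^2/4),
$$
*then the protocol achieves $\liminf R/R_0>0$.*

As an example, let the offset wander within a band $B$, subject to $|\ddot\varphi|\le\Omega^2$. Sample the phase at spacing $\sqrt\gamma/\Omega$ and round it to multiples of $\gamma$. Linear interpolation is then accurate to within $\gamma$, and each second difference takes at most seven values. For fixed $\gamma$, this gives $H=O(1+\Omega T_w+\log(1+B/\Omega))$. For long windows, a click rate of order $\Omega$ therefore suffices, even when $B\gg\Omega$.

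## IV. Performance and discussion

We first compare with all methods that estimate the phase from classical data. These include the maximum-likelihood and Fourier methods of Refs. [8–12].

**Theorem 4.** *In model (5), fix $\xi$ and $\delta>0$, and let $K\to\infty$ with $nI_c\le(1-\delta)\log K$. Let the users send any coherent pulses within the intensity limits, chosen independently of $\Phi$. Let $Y$ contain all their settings and the photon counts of both detectors in a window. For independent uniform bins $t_1,\dots,t_s$ with $s\le(\log K)^2$,*
$$
\mathbb E\max_{j\ne k}\Big|\mathbb E\big[e^{i(\varphi_{t_j}-\varphi_{t_k})}\,\big|\,Y\big]\Big|\to0 .
$$

However the randomly located clicks are paired, compensation based on $Y$ then leaves a phase error rate tending to $1/2$. In the range $(\log K)/\chi<n<(\log K)/I_c$, our protocol retains the square-root rate although tracking is impossible.

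The next result shows how much room remains.

**Theorem 5.** *In model (5), fix $\xi$ and $\delta>0$, and suppose $nh(\xi)\le(1-\delta)\log K$. Consider any protocol that sends coherent pulses within the intensity limits, with settings that may depend on earlier windows and with arbitrary two-way postprocessing. Suppose the relay's measurement commutes with the total photon number of each bin. For large $K$, the asymptotic key per window is at most $K^{-c_0}$, where $c_0>0$ depends only on $\xi$ and $\delta$.*

The condition on the relay holds for a beam splitter followed by photodetectors. Since $\chi\to h(\xi)$ as the intensities decrease, Theorems 2 and 5 locate the exact threshold for weak pulses:
$$
n\,h(\xi)=\log K .
$$

**Table I.** Threshold values of $n/\log K$, evaluated from Eqs. (1) and (2) with $\mu_a=\mu_b=\mu$. The last column corresponds to arms that differ by 100 km of fiber at 0.165 dB/km.

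| | $\xi=\frac12$, $\mu=0.5$ | $\xi=\frac12$, $\mu=0.1$ | $\xi=\frac12$, $\mu\to0$ | $\xi=0.0219$, $\mu\to0$ |
|---|---|---|---|---|
| Necessary for tracking | 2.26 | 2.26 | 2.26 | 32.0 |
| Sufficient for this protocol | 1.54 | 1.11 | 1 | 6.58 |
| Necessary for any protocol | 1 | 1 | 1 | 6.58 |

In a symmetric link with weak pulses, the threshold loss is 3.5 dB per arm beyond that of the best possible tracker. In an asymmetric link, the advantage $\chi/I_c$ grows as $q\ln(1/\xi)$.

These results have three limitations.

1. The comparison is made at equal peak intensity. Sufficiently bright reference pulses, where they are acceptable, restore tracking.
2. The test involves all clicks of a window. Our construction needs $W=2^{O(n^2)}$ windows, and we have not shown that a practical block size suffices.
3. The rates assume ideal devices and drift of low entropy. We claim no improved scaling for phase diffusion caused by a Lorentzian linewidth.

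## V. Conclusion

Asynchronous MDIQKD can keep its square-root rate when matched bins have no stable relative phase and that phase cannot be estimated. With undisclosed cover pulses, the tolerable frequency uncertainty grows as $2^{\chi n}$, compared with order $n$ for matching alone and $2^{I_cn}$ for the best tracker. The exponent is optimal for weak pulses. Finding an efficient test, and the exact threshold at finite intensity, remain open problems.

## Appendix A: Security analysis

**1. Source replacement.** Let $|a\rangle=|1,0\rangle$ and $|b\rangle=|0,1\rangle$ be the one-photon states of a bin, and let $\psi_0$ be the vacuum. We use a label $s$ for three situations: only Alice sends ($s=a$), only Bob sends ($s=b$), or both send with phase difference $s=\Delta$. Put $u_a=\mu_a$, $u_b=\mu_b$ and $u_\Delta=\mu_a+\mu_b$.

Let $\sigma_s^\kappa$ be the state emitted at $\kappa$ times the peak intensity, averaged over the common phase. It is a Poisson mixture, with mean $\kappa u_s$, of $k$-photon states $\psi_{s,k}$.

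We purify a normal signal bin with a register holding the on/off choices and the photon numbers. This register contains a qubit. Its state $a$ means that Alice is on with one photon and Bob is off, and $b$ means the reverse.

A normal cover bin emits
$$
q\psi_0+q\big(\mu_a|a\rangle\langle a|+\mu_b|b\rangle\langle b|\big)+\int\frac{d\Delta}{2\pi}\big(\sigma^1_\Delta-q\psi_0-qu_\Delta\psi_{\Delta,1}\big).
$$
Its register holds a flag naming one of these three terms. It also holds a purifying qubit for the second term, and the classical value $\Delta$ for the third. Modes and test settings are stored in further registers. None of this changes Eve's view.

In a key window we define three measurements.

(i) Apply the virtual tracker to the registers of the cover clicks, obtaining $\hat\Phi$.

(ii) For each pair $(j,k)$, test whether its registers lie in $\operatorname{span}\{|ab\rangle,|ba\rangle\}$. If they do, call the pair *untagged*. Read the on/off choices of all other signal clicks.

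(iii) Measure each untagged pair in the basis
$$
\big(|ab\rangle\pm(-1)^de^{i(\hat\varphi_j-\hat\varphi_k)}|ba\rangle\big)/\sqrt2,
$$
where $d=0$ if the same detector clicked twice and $d=1$ otherwise. The minus outcome is a *phase error*.

Steps (i) and (ii) commute with the real protocol. An untagged pair is always kept, and its bit is the outcome of a measurement in the basis $\{|ab\rangle,|ba\rangle\}$. Step (iii) replaces this measurement by a mutually unbiased one.

**2. Test functions.** Let $S_c$ and $E_c$ be the register observables that count untagged pairs and phase errors. For a register observable $O$, define the emitted operator $\tilde O=\operatorname{tr}_{\rm reg}(O|\Psi\rangle\langle\Psi|)$, where $\Psi$ is the normal-mode source state of the clicked bins. Write $\tau_c$ for the emitted operator of the identity.

**Lemma 1.** *For every $\varepsilon_d>0$, there are $\kappa>0$ and bounded real functions $F_c,G_c$ such that*
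$$
-\varepsilon_d\tau_c\le\mathbb E[F_c\,\sigma]-\tilde S_c\le\varepsilon_d\tau_c,
$$
*and likewise for $G_c$ and $\tilde E_c$. Here $\sigma$ is the test-mode state of the clicked bins, and the average is over their settings.*

*Proof.* Both observables have norm at most $n_{\max}$. In each bin they involve only the identity, classical labels and qubit operators. The corresponding emitted operators are linear combinations of $\psi_0$, $\psi_{s,1}$ and $\sigma_s^1$. For qubit operators, this follows from $|a\rangle\langle a|=\psi_{a,1}$, $|b\rangle\langle b|=\psi_{b,1}$ and
$$
|b\rangle\langle a|=\frac{u_\Delta}{\sqrt{\mu_a\mu_b}}\int\frac{d\Delta}{2\pi}e^{-i\Delta}\psi_{\Delta,1}.
$$
Thus $\tilde S_c$ and $\tilde E_c$ are combinations of tensor products of these states. The coefficients are bounded independently of $\kappa$ and can be taken real.

The states $\psi_0$ and $\sigma^1_s$ are test states. For the others, the Poisson expansion gives
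$$
\frac{e^{\kappa u_s}\sigma_s^\kappa-\psi_0}{\kappa u_s}=\psi_{s,1}+D_s,\qquad 0\le D_s\le\kappa\frac{e^{u_s}}{u_s}\sigma_s^1 .
$$
Replace each $\psi_{s,1}$ by the left-hand side, and divide each coefficient by the probability of its test setting. This defines $F_c$ and $G_c$.

After averaging over $\Delta$, each of $\psi_0,\psi_{s,1},\sigma_s^1$ is at most a constant times the normal state of either kind of bin. Every error term contains a factor $D_s$. Bounding the coefficients by their largest modulus therefore places the total error between $\pm C\kappa\tau_c$, with $C=2^{O(n_{\max})}$ independent of $\kappa$. Take $\kappa=\varepsilon_d/C$. ∎

For fixed $\varepsilon_d$, the functions are bounded by $2^{O(n_{\max}^2)}$. This is the origin of the block size quoted in Sec. IV.

**3. Statistical fluctuations.** Let Eve make all her announcements. Then process the windows in order, performing (i)–(iii) in key windows. Condition on the announcements and on all earlier outcomes. The sources are independent across bins. Hence the statistics of the current clicked bins are determined by one positive operator on their optical modes, and this operator is the same for normal and test mode.

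Let $s_w$ be the number of untagged pairs in window $w$, set to zero outside key windows. Let $s_w'=\omega_cF_c$, set to zero outside test windows. The weight $\omega_c$ is the ratio of the prior probabilities of the two window types. Lemma 1 therefore gives
$$
\big|\mathbb E[s_w-s'_w\mid\text{past}]\big|\le\varepsilon_d\Pr[\text{key window}\mid\text{past}]\le\varepsilon_d .
$$
Since $|s_w-s_w'|\le\Gamma$, the Azuma–Hoeffding inequality gives $\sum_ws_w\ge s_{\rm est}-\delta_W$ except with probability $\varepsilon$. The same argument bounds the number of phase errors by $e_{\rm est}+\delta_W$. So the probability of accepting with fewer than $s_0$ untagged pairs, or with more than $e_0$ phase errors, is at most $2\varepsilon$.

**4. Secrecy.** Take the subnormalized state after acceptance and after steps (i) and (ii). Project it onto the outcomes with $s\ge s_0$ untagged pairs and at most $e_0$ phase errors. This changes the state by at most $\sqrt{2\varepsilon}$ in trace distance.

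Give Eve the outcomes of (i) and (ii) and all public data, together denoted $y$. For each $y$, the untagged qubits lie in the span of at most $2^{sh(e_0/s)}$ basis vectors of step (iii). The projector $\Pi$ onto this span satisfies
$$
\langle z|\Pi|z\rangle\le2^{-s[1-h(e_0/s)]}
$$
for every bit string $z$. By Cauchy–Schwarz, Eve's unnormalized conditional states obey $\rho_E^{y,z}\le\langle z|\Pi|z\rangle\rho_E^y$. The quantity $s[1-h(e_0/s)]$ increases with $s$, so the min-entropy of Alice's string is at least $s_0[1-h(e_0/s_0)]$.

Error correction and verification disclose at most $\lambda_{\rm EC}+\log(2/\varepsilon_{\rm cor})$ bits, and verification ensures correctness. By the leftover hash lemma [21], hashing min-entropy $H_{\min}$ to $\ell$ bits gives distance at most $\frac122^{-(H_{\min}-\ell)/2}$ from an ideal key. With Eq. (3), this is at most $\varepsilon_{\rm PA}$. Undoing the projection in the real and ideal states adds $2\sqrt{2\varepsilon}$, which proves Theorem 1. ∎

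## Appendix B: Key-rate formulas

**1. Honest statistics.** For fixed channel parameters, let $W\to\infty$, and then let $\varepsilon_d,p_t\to0$ and $n_{\max}\to\infty$. A bit error would require a click in a bin where both users sent vacuum, so $\lambda_{\rm EC}=0$. By Lemma 1 and the law of large numbers,
$$
R=\bar s\,[1-h(\bar e/\bar s)]/L,
$$
where $\bar s$ and $\bar e$ are the mean numbers of untagged pairs and phase errors in a normal-mode window.

A window contains a bin with two or more detected photons with probability at most $n^2/2L\to0$. Such windows change $\bar s$ and $\bar e$ by $o(n)$, and we exclude them. Click probabilities do not depend on $\Phi$. Given their numbers, the clicks therefore occupy uniformly random distinct bins, independently of $\Phi$. With probability tending to one, there are $(1+o(1))rn$ cover clicks and $(1+o(1))(1-r)pn$ signal clicks.

A cover click comes from the one-photon term with probability $qe^{n/L}\ge q$. After a sign correction for the detector, it leaves the state $|\varphi_j\rangle_\xi$. Otherwise the stored phase difference, up to a sign and a shift by $\pi$, has density $[1+V\cos(\Delta-\varphi_j)]/2\pi$. This is also the outcome distribution of the covariant phase measurement on $|\varphi_j\rangle_\xi$. By measuring surplus qubits in this way, we make the qubit probability exactly $q$.

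The register state $\rho_{\varphi_j}$ is thus the image of $|\varphi_j\rangle_\xi$ under a fixed channel, and its Holevo information is given by Eq. (2). Equation (1) follows by writing $1+V\cos\Delta=(1-\xi)|1+\sqrt{\xi/(1-\xi)}\,e^{i\Delta}|^2$ and expanding the logarithm in a Fourier series.

Up to factors $1+o(1)$, a signal click has label $a$ with probability $(1-p)(1-\xi)e^{-\mu_a}$, and label $b$ with probability $(1-p)\xi e^{-\mu_b}$. Hence $\bar s=(1-r+o(1))LR_0$.

An untagged pair is in the state $(|ab\rangle+(-1)^de^{i(\varphi_j-\varphi_k)}|ba\rangle)/\sqrt2$. Its phase error probability is $[1-\cos(\beta_j-\beta_k)]/2$, where $\beta_j=\hat\varphi_j-\varphi_j$. Put
$$
v=\mathbb E\,e^{i\beta_t},
$$
where $t$ is uniform among the $L'$ bins not used by the tracker. Let $\bar b$ be the average of $e^{i\beta_t}$ over these bins. Averaging over distinct $j,k$ gives
$$
\mathbb E\cos(\beta_j-\beta_k)\ge\mathbb E|\bar b|^2-\frac1{L'-1}\ge|v|^2-o(1).
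$$
Consequently,
$$
R/R_0\ge(1-r)\Big[1-h\Big(\frac{1-|v|^2}2\Big)\Big]-o(1).\tag{B1}
$$

**2. The virtual tracker.** Consider a system $\mathcal B$ of cover registers and $l+1$ further registers $C_1,\dots,C_{l+1}$. All sit at uniformly random distinct positions, denoted collectively by $T$, and they are independent given $\Phi$ and $T$. Each $C_j$ is the image of $|\varphi_{t_j}\rangle_{\xi'}$ under one fixed channel and has Holevo information $\chi'$. The last register is hypothetical and represents the bin to be predicted.

**Lemma 2.** *If $I(\Phi;C_1\cdots C_{l+1}|\mathcal BT)\le H'$, there is a tracker acting on $\mathcal BC_1\cdots C_l$ with*
$$
v\ge\frac{2^{\chi'-H'/(l+1)}-1}{2\sqrt{\xi'(1-\xi')}} .
$$

*Proof.* The chain rule and conditional independence give
$$
I(\Phi;C_1\cdots C_{l+1}|\mathcal BT)=\sum_{j=1}^{l+1}\big[\chi'-I(C_j;\mathcal BC_1\cdots C_{j-1}|T)\big].
$$
By exchangeability and data processing, the subtracted term is nondecreasing in $j$. Write $\mathcal D=\mathcal BC_1\cdots C_l$, and let $Q$ be the qubit from which $C_{l+1}$ is produced. Then
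$$
I(Q;\mathcal D|T)\ge I(C_{l+1};\mathcal D|T)\ge\chi'-H'/(l+1).
$$

Fix $T$, and let $t$ be the position of $Q$. Let $\varrho_\Phi$ be the state of $\mathcal D$, and put $\varrho=\mathbb E\varrho_\Phi$ and $X=\mathbb E[e^{i\varphi_t}\varrho_\Phi]$. Traces below include integration over classical labels.

As the tracker we use the pretty good measurement [22], with elements $\varrho^{-1/2}\varrho_{\hat\Phi}\varrho^{-1/2}\Pr(d\hat\Phi)$. It does not depend on $t$, and it gives
$$
v_T=\mathbb E\big[e^{i(\hat\varphi_t-\varphi_t)}\,\big|\,T\big]=\operatorname{tr}(\varrho^{-1/2}X\varrho^{-1/2}X^\dagger)\ge0 .
$$
The joint state $\omega$ of $Q\mathcal D$ has diagonal blocks $(1-\xi')\varrho$ and $\xi'\varrho$, and off-diagonal block $\sqrt{\xi'(1-\xi')}\,X$. Let $\omega_0$ be its block-diagonal part, which is a product state. The relative entropy is at most the sandwiched Rényi divergence of order two [23]. At this value of $T$, therefore,
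$$
I(Q;\mathcal D)\le\log\operatorname{tr}(\omega_0^{-1/2}\omega\,\omega_0^{-1/2}\omega)=\log\big(1+2\sqrt{\xi'(1-\xi')}\,v_T\big).
$$
Averaging over $T$ and using the concavity of the logarithm completes the proof. ∎

**3. Proof of Theorem 3.** Given the reference trajectory, each qubit $|\varphi_t\rangle_{\xi'}$ has fidelity at least $1-\gamma^2/4$ with a fixed pure state. Its entropy is therefore at most $h(\gamma^2/4)$. Subadditivity and data processing give, for any $M$ registers,
$$
I(\Phi;\text{registers}\,|\,T)\le H+Mh(\gamma^2/4).\tag{B2}
$$
Choose $r'<r<1$ with $\limsup H/(r'n)<\chi-h(\gamma^2/4)$. Apply Lemma 2 with $\mathcal B$ empty and $l=\lfloor r'n\rfloor$ randomly chosen cover registers, which are available with probability tending to one. Then $v$ is bounded away from zero, and Eq. (B1) proves the theorem. ∎

**4. Proof of Theorem 2.** Choose $\theta<r'<r$. Let $\mathcal B$ consist of $m=\lfloor r'n\rfloor$ random cover registers.

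Apply the filter $\operatorname{diag}(\sqrt{\xi/(1-\xi)},1)$ to the qubits among the remaining cover registers. It succeeds with probability $2\xi$, independently of the phase, and produces $|\varphi\rangle_{1/2}$. With probability tending to one, this yields at least $l=\lfloor\xi q(r-r')n\rfloor$ balanced qubits. We take these as $C_1,\dots,C_l$, so that $\xi'=1/2$ and $\chi'=1$.

Model (5) is covered to accuracy $\gamma=1/n$ by $O(Kn^2)$ trajectories. Equation (B2) then gives
$$
I(\Phi;\mathcal BC_1\cdots C_{l+1}|T)\le\log K+O(\log n).\tag{B3}
$$

We next show that $\mathcal B$ alone nearly saturates this bound. Let $\bar\rho$ be the phase average of $\rho_\varphi$. There is a test $\Lambda$ with
$$
\operatorname{tr}\Lambda\rho_0^{\otimes m}\to1,\qquad\operatorname{tr}\Lambda\bar\rho^{\otimes m}\le2^{-m\chi+o(m)} .
$$
To construct it, first require the number $k$ of qubits to be $qm+o(m)$. Next, require the classical samples to have log-likelihood ratio at least $(m-k)I_c-o(m)$. Finally, project the qubits onto the normalized component of $|0\rangle_\xi^{\otimes k}$ that has $\xi k+o(m)$ labels $b$. Under $\bar\rho^{\otimes m}$, the last two steps pass with probabilities at most $2^{-(m-k)I_c+o(m)}$ and $2^{-kh(\xi)+o(m)}$.

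Rotating each register by $\varphi_{t_j}$ turns $\Lambda$ into a test $\Lambda_\Phi$ that accepts the true trajectory with probability tending to one. Now apply $\Lambda_\Phi$ to registers generated by an independent trajectory $\Phi'$, and put
$$
\alpha=\frac1L\sum_te^{i(\varphi'_t-\varphi_t)} .
$$
For any $G>0$, the distance of $f-f'$ from $L\mathbb Z$ is below $G$ with probability at most $2G/K$. Otherwise, summing the geometric series gives
$$
|\alpha|\le1/(2G).\tag{B4}
$$

The state $\rho_\varphi$ is affine in $e^{\pm i\varphi}$, and $\rho_\varphi+\rho_{\varphi+\pi}=2\bar\rho$. Averaging one rotated register over its position therefore gives
$$
(1-|\alpha|)\bar\rho+|\alpha|\rho_{\arg\alpha}\le(1+|\alpha|)\bar\rho .
$$
Requiring distinct positions costs a factor of at most 2, because $m^2\le L$. With $G=m$, the probability of false acceptance is thus at most
$$
\frac{2m}K+2\Big(1+\frac1{2m}\Big)^m2^{-m\chi+o(m)}\le\frac{2m+4}K
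$$
for large $K$, since $m\chi=(r'/\theta+o(1))\log K$. Data processing under this binary test gives $I(\Phi;\mathcal B|T)\ge(1-o(1))\log K$.

Subtracting this from Eq. (B3), we may take $H'=o(n)$ in Lemma 2. Since $l=\Theta(n)$, it follows that $v\to1$. Equation (B1) with $r\downarrow\theta$ proves the theorem. ∎

## Appendix C: Limits on tracking and on key generation

**1. Proof of Theorem 4.** Fix the settings. The counts $N_{j\pm}$ are Poisson with means $\lambda_jx_{j\pm}/2$, where $x_{j\pm}=1\pm V_j\cos(\varphi_j+\Delta_j)$ and $\lambda_j\le n/L$. Let $P_0$ be the law in which the means are $\lambda_j/2$, independently of $\Phi$. The log-likelihood ratio relative to $P_0$ is
$$
\iota=\sum_{j,\pm}N_{j\pm}\log x_{j\pm}.
$$

Suppose a bin has arriving intensities $x\ge y$. By Eq. (1), its mean contribution is $2y-(x+y)\ln(1+y/x)$ nats. The partial derivatives of this expression are $y/x-\ln(1+y/x)$ and $1-\ln(1+y/x)$, and both are nonnegative. Hence $\mathbb E\iota\le nI_c$.

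Given $\Phi$, the variance of $\iota$ is $O(n)$, because $x\log^2x$ is bounded on $[0,2]$. The conditional mean is a sum of functions of single phases $\varphi_j$, each with values in $[0,n/L]$. The pair $(\varphi_j,\varphi_k)$ is within total variation distance $L/(K|j-k|)$ of the uniform distribution. So the conditional mean has variance $O(n^2\log K/K)$. By Chebyshev's inequality, the event $\mathcal G=\{\iota\le(1-\delta/2)\log K\}$ has probability tending to one.

Draw $\Phi'$ from the posterior given $Y$. Under $P_0$, this guess is independent of $f$. Set $G=K^{\delta/4}$. Changing measure on $\mathcal G$ gives
$$
\Pr[\mathcal G,\ \operatorname{dist}(f-f',L\mathbb Z)<G]\le K^{1-\delta/2}\,\frac{2G}K=2K^{-\delta/4}.
$$
Put $\zeta_{jk}=\mathbb E[1_{\mathcal G}e^{i(\varphi_j-\varphi_k)}|Y]$. By Eq. (B4),
$$
\frac1{L^2}\sum_{j,k}\mathbb E|\zeta_{jk}|^2\le\mathbb E\big[1_{\mathcal G}|\alpha|^2\big]\le3K^{-\delta/4}.
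$$
The quantity in the theorem is therefore at most $\Pr[\mathcal G^c]+s\sqrt3K^{-\delta/8}$, which tends to zero. ∎

**2. Proof of Theorem 5.** Eve first applies the loss. Let $x,y\in\mathbb N^L$ be the photon numbers arriving from Alice and Bob, and put $J(y)=\sum_jjy_j$. Eve measures $z=x+y$ and $|y|=\sum_jy_j$. She then applies the measurement with Kraus operators $\operatorname{sinc}(g-KJ(y)/L)$, $g\in\mathbb R$. Finally she performs Charlie's measurement, with outcome $c$.

The measurements of $|y|$ and $g$ multiply $|y\rangle\langle y'|$ by
$$
\delta_{|y|,|y'|}\operatorname{sinc}\big(K[J(y)-J(y')]/L\big).
$$
This is exactly the average over $\varphi_0$ and $f$ in model (5). Measuring $z$ does not affect $c$. The attack therefore reproduces the honest channel.

Let $\mathsf A$ and $\mathsf B$ be the users' complete data, $\mathsf E$ Eve's earlier classical record, and $O=(z,|y|,g)$. Then
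$$
\begin{aligned}
I(\mathsf A;\mathsf B|\mathsf EOc)&\le I(\mathsf A;\mathsf B|\mathsf EO)+I(\mathsf{AB};c|\mathsf EO)\\
&\le I(\mathsf A;\mathsf B|\mathsf Exy)+2H(y|\mathsf EO)\\
&\le I(\mathsf A;\mathsf B|\mathsf E)+2H(y|\mathsf EO).
\end{aligned}
$$
In the second line, the first term is bounded by also revealing $y$. This is legitimate because Eve's Kraus operators are diagonal in photon number. The second term is bounded by Holevo's theorem, since the entropy of the remaining light is at most that of its photon numbers. The last line holds because $x$ depends only on $\mathsf A$, and $y$ only on $\mathsf B$.

Public discussion cannot increase $I(\mathsf A;\mathsf B|\mathsf E)$, and its final value bounds the asymptotic key length [24]. It remains to bound $H(y|\mathsf EO)$.

Set $w=K^{\delta/4}$. Eve searches for a unique $y'\le z$ with $|y'|=|y|$ and $|g-KJ(y')/L|\le w$. The true $y$ fails this condition with probability at most $1/w$. Any other failure requires a competitor $y'\ne y$ with $|J(y')-J(y)|\le2wL/K$.

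For any settings, the entries of $x$ and $y$ are independent Poisson variables. Adding photons cannot remove a competitor. We may therefore raise all means to uniform values, with totals $(1-\xi)n$ and $\xi n$, where $nh(\xi)=(1-\delta)\log K$. Given the totals $N_a$ and $N_b$, the photon positions are then independent and uniform.

A competitor corresponds to a different choice of the $N_b$ photons attributed to Bob. For each such choice, $J(y')-J(y)$ is a nonempty signed sum of independent uniform positions. It lies in the required range with probability at most $5w/K$.

By the Chernoff bound, both totals are at most $1+\delta/2$ times their means, except with probability $K^{-c_1}$ for some $c_1>0$. In that case
$$
\binom{N_a+N_b}{N_b}\le2^{(1+\delta/2)nh(\xi)}\le K^{1-\delta/2}.
$$
Eve's failure probability is thus $P_f\le6K^{-\delta/4}+K^{-c_1}$ for every choice of settings.

Given $z$, there are at most $2^{|z|}$ possible values of $y$, and $\mathbb E|z|^2\le(n+1)^2$. Fano's argument and Cauchy–Schwarz give
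$$
H(y|\mathsf EO)\le h(P_f)+(n+1)\sqrt{P_f}.
$$
Since $n=O(\log K)$, twice this quantity is at most $K^{-c_0}$ for large $K$. ∎
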